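\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\def\ex{{\rm ex}}
\def\DD{{\mathcal D}}
\def\FF{{\mathcal F}}
\def\GG{{\mathcal G}}
\def\Hh{{\mathcal H}}
\def\HH{\widehat{\mathcal H}}
\def\NN{{\mathcal N}}
\def\SS{{\mathcal S}}
\def\TT{{\mathcal T}}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title{Tur\'an number for blowups of all trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be a tree with color classes $U$ and $V$ of sizes $s$ and $t$. Replacing the members of $U$ by $a$-sets and the members of $V$ by $b$-sets gives an $r$-uniform hypergraph $\TT$, where $r=a+b$. For every $T$ and all $a,b$ with $r\geq 3$ we find the constant $\pi$ such that
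$\ex_r(n,\TT)=\pi\binom{n}{r-1}+O(n^{r-2})$.
If $a,b\geq 2$, then $\pi=\min\{s,t\}-1$. If the larger class is replaced by singletons, then $\pi$ is the larger of two values, both given by blown-up partial Steiner systems.

This extends the theorem of F\"uredi and Kostochka from bushes to all trees and settles the bushes that their theorem excludes. It also proves a conjecture of F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete on $(a,b)$-paths. We further obtain a stability theorem and the exact Tur\'an number of every $(a,b)$-path of odd length.
\end{abstract}

\section{Introduction}
\subsection{Basic definitions and earlier results}

We identify an $r$-uniform hypergraph, or {\em $r$-graph}, with its set of edges. Its vertex set is usually $[n]=\{1,\dots,n\}$. We write $\partial_k\Hh$ for the family of $k$-sets contained in edges of an $r$-graph $\Hh$, and $\partial\Hh=\partial_{r-1}\Hh$ for its {\em shadow}. The {\em Tur\'an number} $\ex_r(n,\FF)$ is the largest size of an $\FF$-free $r$-graph on $[n]$. We abbreviate $X\cup\{x\}$ and $X\setminus\{x\}$ to $X+x$ and $X-x$.

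Throughout, $T$ is a tree with color classes $U=\{u_1,\dots,u_s\}$ and $V$, where $|V|=t$ and $s,t\geq1$. We call the vertices of $T$ {\em nodes}, and $\Gamma$ denotes neighborhood in $T$. Let $a,b\geq 1$ and $r=a+b$. Assign pairwise disjoint sets $W_w$ to the nodes $w$, of size $a$ for $w\in U$ and of size $b$ for $w\in V$. The {\em $(a,b)$-blowup} of $T$ is
\[ \TT=\TT(T,a,b)=\{W_u\cup W_v: uv\in E(T)\}.\]
Implicit constants may depend on $r$ and $T$.

The only independent sets covering all edges of $T$ are $U$ and $V$. Hence the $r$-sets having exactly one vertex in a fixed set of size $\min\{s,t\}-1$ form a $\TT$-free family. This is the crosscut construction of Frankl and F\"uredi~\cite{FF}, and it gives
\begin{equation}\label{eq:cross}
\ex_r(n,\TT)\geq(\min\{s,t\}-1)\binom{n}{r-1}-O(n^{r-2}).
\end{equation}
F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete matched this bound when the smaller class receives the strictly smaller sets.

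\begin{theorem}[\cite{FJKMV}]\label{th:FJKMV}
If $s,t\geq2$ and $b<a$, then $\ex_r(n,\TT)\leq(t-1)\binom{n}{r-1}+o(n^{r-1})$.
\end{theorem}

They also showed that~\eqref{eq:cross} is asymptotically tight for the path $P_\ell$ with $\ell$ edges when $\ell$ is odd, and for some blowups when $\ell$ is even. They conjectured that it is tight for all $\ell\geq4$ and $r\geq3$ (Conjecture~2 in the arXiv version of~\cite{FJKMV}).

The {\em bush} $B_{s,h}$ is the rooted tree in which the root has $s$ children and each of these has $h$ children. Let $U$ be the set of children of the root, so $t=sh+1$. F\"uredi and Kostochka proved the following. (Their notation for bushes has $a$ and $b$ interchanged.)

\begin{theorem}[\cite{FK}]\label{th:FK}
Let $r\geq3$, and suppose that $b\geq2$ or $h=1$. Every $\TT(B_{s,h},a,b)$-free $r$-graph $\Hh$ on $[n]$ satisfies $|\Hh|\leq(s-1)|\partial\Hh|+O(n^{r-2})$.
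\end{theorem}

For $b=1$ and $h\geq2$ they showed that the coefficient $s-1$ is too small, and the correct one remained open.

Two results on general hypergraph trees are also relevant. F\"uredi and Jiang~\cite{FJ} proved that the crosscut construction is asymptotically optimal for subgraphs of hypergraph trees in which each edge has two vertices of degree one. This does not cover $\TT$ unless $T$ is a star. Recently Kalai's conjecture on tight trees, whose case $r=2$ is the Erd\H{o}s--S\'os conjecture, was proved by GPT-6 Astra; see Mubayi and Verstra\"ete~\cite{MV}. As $\TT$ is a spanning subgraph of a tight tree (see~\cite{FJ}), it follows that
\[\ex_r(n,\TT)\leq\frac{a(s-1)+b(t-1)}{r}\binom{n}{r-1}.\]
This agrees with~\eqref{eq:cross} only when $s=t$. Our proofs do not use it.

\subsection{New results, all trees and all blowups}\label{ss:new}

Let $r\geq3$. Exchanging $(U,a)$ with $(V,b)$ does not change $\TT$, so {\em from now on $a\geq2$}.

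Let $\delta$ be the least degree of a node in $U$. Call $X\subseteq V$ {\em reducing} if $|\Gamma(X)|>|X|$ and every $u\in\Gamma(X)$ has fewer than $\delta$ neighbors outside $X$. Put
\[
\lambda=\begin{cases}\delta-2&\text{if $\delta\geq2$ and a reducing set exists,}\\ \delta-1&\text{otherwise,}\end{cases}
\]
and
\[
\pi=\begin{cases}\min\{s,t\}-1&\text{if $b\geq2$ or $t\leq s$,}\\[4pt]
\max\left\{\dfrac{t-1}{r},\ s-1+\dfrac{\lambda}{r}\right\}&\text{if $b=1$ and $t>s$.}\end{cases}
\]

\begin{theorem}\label{th:main}
Let $T$ be any tree, $a\geq2$, $b\geq1$ and $r=a+b$. There is a $C=C(r,T)$ such that every $\TT(T,a,b)$-free $r$-graph $\Hh$ on $[n]$ satisfies
\begin{equation}\label{eq:main}
|\Hh|\leq\pi|\partial\Hh|+Cn^{r-2}.
\end{equation}
Moreover, $\ex_r(n,\TT(T,a,b))=\pi\binom{n}{r-1}+O(n^{r-2})$.
\end{theorem}

For $b=1$ and $t>s$ the lower bound comes from the following $r$-graph $\Psi(j,k)$, where $j\geq0$ and $k\geq1$. Fix a $j$-set $S\subset[n]$ and disjoint $k$-sets $C_1,\dots,C_N\subseteq[n]\setminus S$, where $N=\lfloor(n-j)/k\rfloor$. As in~\cite{GS}, choose a residue modulo $N$ that is the sum of at least $\binom Nr/N$ of the $r$-subsets of $[N]$, and call these subsets {\em blocks}. No two blocks share $r-1$ elements. The edges of $\Psi(j,k)$ are the $r$-sets with exactly one vertex in $S$, together with all transversals of $C_{i_1},\dots,C_{i_r}$ for each block $\{i_1,\dots,i_r\}$. Thus
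\begin{equation}\label{eq:psi}
|\Psi(j,k)|\geq\Big(j+\frac kr\Big)\binom{n}{r-1}-O(n^{r-2}).
\end{equation}
The example in~\cite{FK} is essentially $\Psi(s-1,1)$. We use $\Psi(0,t-1)$ and $\Psi(s-1,\lambda)$.

In a bush with $s\geq2$ the root is a reducing set, so $\lambda=h-1$. In $P_{2s}$ with $s\geq2$ and both ends in $V$, any inner node in $V$ is a reducing set, so $\lambda=0$. We obtain the missing case of Theorem~\ref{th:FK} and the conjecture on paths.

\begin{corollary}
Let $r=a+b\geq3$, $s\geq2$, $h\geq1$ and $\ell\geq3$. Then
\[
\ex_r(n,\TT(B_{s,h},r-1,1))=\max\Big\{\frac{sh}{r},\ s-1+\frac{h-1}{r}\Big\}\binom{n}{r-1}+O(n^{r-2}),\]
and, whichever class of $P_\ell$ receives the $a$-sets,
\[\ex_r(n,\TT(P_\ell,a,b))=\Big\lfloor\frac{\ell-1}{2}\Big\rfloor\binom{n}{r-1}+O(n^{r-2}).\]
\end{corollary}

The next theorem was proved in~\cite{FK} for bushes with $a,b\geq2$ and $r\geq5$. By symmetry, our version covers every tree when $a,b\geq 2$, apart from stars.

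\begin{theorem}\label{th:stab}
Let $2\leq s\leq t$ and $a\geq2$, and suppose that $b\geq2$ or $s=t$. For every $C_0$ there are $C_1$ and $n_0$ with the following property. If $n>n_0$ and $\Hh$ is a $\TT$-free $r$-graph on $[n]$ with $|\Hh|\geq(s-1)\binom{n}{r-1}-C_0n^{r-2}$, then some set of $s-1$ vertices meets all but at most $C_1n^{r-2}$ edges of $\Hh$. In particular, each of these vertices has degree at least $\binom{n}{r-1}-(C_0+C_1)n^{r-2}$.
\end{theorem}

\begin{theorem}\label{th:exact}
Let $T,a,b$ be as in Theorem~\ref{th:stab}, suppose that $U$ contains a leaf, and let $n$ be large. Then
\[\ex_r(n,\TT)\leq\binom nr-\binom{n-s+1}{r}.\]
If the edges of $T$ cannot be covered by $s-1$ nodes, then equality holds, and the only extremal $r$-graph consists of all $r$-sets meeting a fixed $(s-1)$-set. In particular, this holds for every $(a,b)$-blowup of $P_{2s-1}$ with $a+b\geq3$.
\end{theorem}

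This was known for $P_3$~\cite{FO} and for $2\leq a<b$~\cite{FJKMV}. It shows that the error term in the formula for $\ex_r(n,\TT)$ in Theorem~\ref{th:main} has the right order in general. We do not determine the lower order terms in the other cases.

Section~\ref{s:delta} adapts the $\Delta$-system method to configurations consisting of several edges. Section~\ref{s:general} describes the structure of $\TT$-free families. Theorem~\ref{th:main} is proved in Section~\ref{s:b2} for $b\geq2$ and in Section~\ref{s:b1} for $b=1$. Section~\ref{s:stab} contains the proofs of Theorems~\ref{th:stab} and~\ref{th:exact}.

\section{The $\Delta$-system method for tuples and an embedding lemma}\label{s:delta}

Let $P$ be a finite set of {\em positions}. A {\em tuple} is an injection $F:P\to[n]$. For a family $\FF$ of tuples and $M\subseteq P$, the {\em closure} $\cl M$ is the set of positions $p$ such that any two members of $\FF$ that agree on $M$ also agree at $p$. Clearly $M\subseteq\cl M$, and $M'\subseteq\cl M$ implies $\cl{M'}\subseteq\cl M$. Closures can only grow when we pass to a subfamily.

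Put $q=r(s+t)|P|$. We call $\FF$ {\em homogeneous} if the following hold.
\begin{itemize}
\item[(H1)] $F(p)\neq F'(p')$ for all $F,F'\in\FF$ and all positions $p\neq p'$.
\item[(H2)] For all $F\in\FF$, $M\subseteq P$ and $Q\subseteq[n]$ with $|Q|\leq q$, some $F'\in\FF$ agrees with $F$ on $M$ and has $F'(p)\notin Q$ for every $p\notin\cl M$.
\end{itemize}

The next statement is a form of F\"uredi's intersection semilattice lemma~\cite{F}. We include its short proof.

\begin{lemma}\label{l:hom}
There is a $c=c(|P|,q)>0$ such that every family $\FF$ of tuples has a homogeneous subfamily of size at least $c|\FF|$.
\end{lemma}

\begin{proof}
A random partition of $[n]$ into parts indexed by $P$ gives (H1) for a subfamily of proportion at least $|P|^{-|P|}$. So assume that $\FF$ satisfies (H1), and take all closures in $\FF$.

We delete tuples in steps. An {\em $M$-class} is a maximal set of remaining tuples that agree on $M$. Suppose that for some $M$-class there is a set $Q$ with $|Q|\leq q$ such that each $F$ in the class has $F(p)\in Q$ for some $p\notin\cl M$. Then we delete this class, and we continue as long as possible. The surviving tuples form a homogeneous family, so we are done if at least half of $\FF$ survives.

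Otherwise there are $M$ and $p\notin\cl M$ such that at least $|\FF|/(|P|2^{|P|+1})$ tuples $F$ were deleted in an $M$-class whose set $Q$ contains $F(p)$. Among these tuples keep, in each class, those with the most frequent value at $p$. At least a $1/q$ fraction is kept, and in the new family $p$ lies in the closure of $M$. Start again with this family. Each pair $(M,p)$ causes at most one restart, so the lemma follows.
\end{proof}

We apply the lemma to {\em records}. A record consists of a bounded number of named vertices and vertex sets of bounded size, together with some data taking boundedly many values. Listing its vertices in increasing order gives a tuple. By the pigeonhole principle, a constant proportion of the records have the same data and have each named object in the same positions. Thus, for a large constant $C$, more than $Cn^{r-2}$ records yield a homogeneous family $\FF$ of more than $n^{r-2}$ tuples of the same shape. We then use the name of an object also for its positions.

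Since $|\FF|>n^{r-2}$, no set of $r-2$ positions has closure $P$. Call $R\subseteq P$ a {\em base} if $|R|=r-1$ and $\cl R=P$. Then
\begin{equation}\label{eq:base}
p\notin\cl{R-p}\quad\text{for every base $R$ and every $p\in R$.}
\end{equation}

\begin{lemma}\label{l:embed}
Let $\Hh$ be an $r$-graph and $\FF$ a nonempty homogeneous family. For each node $w$ let $M_w\subseteq P$, where $|M_w|=a$ for $w\in U$ and $|M_w|=b$ for $w\in V$. Suppose that
\begin{itemize}
\item[\rm(i)] $F(M_u\cup M_v)\in\Hh$ for all $F\in\FF$ and $uv\in E(T)$, and
\item[\rm(ii)] whenever $w\neq w'$ and $p\in M_w\cap M_{w'}$, some node $z$ of the $w$--$w'$ path has $p\notin\cl{M_z}$.
\end{itemize}
Then $\Hh$ contains $\TT$.
\end{lemma}

\begin{proof}
Root $T$ and choose tuples $F_w\in\FF$ one at a time, parents before children. The first is arbitrary. If $w$ has parent $z$, use (H2) to choose $F_w$ so that it agrees with $F_z$ on $\cl{M_z}$ and its other entries occur in no earlier tuple. Put $W_w=F_w(M_w)$. Then $W_z\cup W_w=F_w(M_z\cup M_w)\in\Hh$.

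It remains to check that the sets $W_w$ are disjoint. By (H1), it suffices to show that $F_w(p)\neq F_{w'}(p)$ when $w\neq w'$ and $p\in M_w\cap M_{w'}$. For every $z$ with $p\notin\cl{M_z}$, cut the edges from $z$ to its children. The entry in position $p$ is constant on each resulting piece of $T$. Different pieces have different entries, because the entry was new at the top node of each piece. The node $z$ in (ii) is an inner node of the $w$--$w'$ path, so the path contains an edge from $z$ to a child of $z$. Hence $w$ and $w'$ lie in different pieces.
\end{proof}

\section{General claims on $\TT$-free families}\label{s:general}

Fix a $\TT$-free $r$-graph $\Hh$ on $[n]$ and put $K=r(s+t)$. Let $\SS$ be the family of subsets of $[n]$ of size $a$ or $b$. A {\em split} of an edge is a partition of it into an $a$-set and a $b$-set.

\begin{lemma}\label{l:order}
There are a linear order $\prec$ on $\SS$ and sets $f(X)\subseteq[n]\setminus X$ with $|f(X)|\leq K$ for $X\in\SS$, such that $f(X)\cap X'\neq\emptyset$ whenever $X\prec X'$ form a split of an edge of $\Hh$.
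\end{lemma}

\begin{proof}
Call two members of $\SS$ adjacent if they form a split of an edge. Every nonempty $\SS'\subseteq\SS$ has a member $X$ such that some set $f(X)\subseteq[n]\setminus X$ of size at most $K$ meets all neighbors of $X$ in $\SS'$. Indeed, otherwise each member of $\SS'$ has a neighbor in $\SS'$ avoiding any $K$ given vertices, and we can build $\TT$ greedily. Starting with $\SS'=\SS$, remove such members one at a time, and let $\prec$ be the order of removal.
\end{proof}

If $x\in f(X)$, we write $X\to x$ and call this an {\em arrow} with {\em tail} $X$ and {\em head} $x$. Applying (H2) with $Q=f(F(M))$, we see that in a nonempty homogeneous family $\FF$,
\begin{equation}\label{eq:arrow}
\text{if $F(M)\to F(p)$ for all $F\in\FF$, then $p\in\cl M$.}
\end{equation}

The arrow $X\to x$ lies {\em in} an edge $E$ if $X+x\subseteq E$. Let $D(E)$ be the set of heads of the arrows in $E$. Call $E$ {\em regular} if $D(E)\subseteq X+x$ for every arrow $X\to x$ in $E$.

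Only $O(n^{r-2})$ edges are irregular. To see this, let $X\to x$ lie in $E$ and let $y\in D(E)\setminus(X+x)$. Given the $(r-2)$-set $E-x-y$, there are at most $2^rK$ choices for $x$, and then at most $2^rK$ choices for $y$.

Regular edges come in three types, which correspond to the three intersection structures that occur in~\cite{FK}.

\begin{lemma}\label{l:types}
Every regular edge $E$ has exactly one of the following types.
\begin{itemize}
\item {\em Central:} $D(E)$ is a single vertex $c(E)$, and $X\to c(E)$ for all $X\in\SS$ with $X\subseteq E-c(E)$.
\item {\em Light:} $b=1$, $D(E)=E$, and $E-x\to x$ for all $x\in E$. No arrow in $E$ has a one-element tail.
\item {\em Triangular:} $a=b=2$ and $|D(E)|=3$. For each $x\in D(E)$ the pair $B=D(E)-x$ satisfies $B\to x$ and $B\prec E\setminus B$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D=D(E)$ and $d=|D|$. By Lemma~\ref{l:order} and regularity,
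\begin{equation}\label{eq:split}
\text{in every split $X\prec X'$ of $E$, the set $X'\cap D$ is a single vertex $x$, and $X\to x$.}
\end{equation}
So $d\geq1$, and if $d=1$ then $E$ is central. If $2\leq d\leq\max\{a,b\}$, then some split has $D$ inside one part, contrary to~\eqref{eq:split}. If $b\geq2$ and $d\geq4$, then some split has at least two vertices of $D$ in each part, again contrary to~\eqref{eq:split}.

Two possibilities remain: $b=1$ and $d=r$, or $a=b=2$ and $d=3$. In both, for each $x\in D$ the set $D-x$ is one part of a split. It has at least two elements, so by~\eqref{eq:split} it is the earlier part and $D-x\to x$. Finally, an arrow with a one-element tail would force $d\leq2$.
\end{proof}

\begin{lemma}\label{l:heads}
There is a family $\HH\subseteq\Hh$ of regular edges with $|\Hh\setminus\HH|=O(n^{r-2})$ such that each $b$-set is the tail of at most $s-1$ arrows lying in edges of $\HH$.
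\end{lemma}

\begin{proof}
For a $b$-set $B$, list $f(B)$ as $x_1,x_2,\dots$ so that the number of regular edges containing $B+x_i$ is nonincreasing in $i$. Let $m(B)$ be this number for $i=s$, with $m(B)=0$ if $|f(B)|<s$. To obtain $\HH$, delete the irregular edges, and for every $B$ delete the edges containing $B+x_i$ for some $i\geq s$. At most $K\sum_Bm(B)$ regular edges are deleted, so it suffices to prove $\sum_Bm(B)=O(n^{r-2})$.

For each $B$ form $m(B)$ records $(B,x_1,\dots,x_s,Z_1,\dots,Z_s)$. Here $|Z_i|=a-1$, the set $E_i=(B\cup Z_i)+x_i$ is a regular edge, and for fixed $B$ and $i$ the $m(B)$ sets $Z_i$ are distinct. The data of a record are the types of $E_1,\dots,E_s$. Sets $Z_i$ with different indices may overlap. However, $x_j\notin Z_i$ for all $j$, since $D(E_i)\subseteq B+x_i$.

Suppose there are more than $Cn^{r-2}$ records, and pass to a homogeneous family as in Section~\ref{s:delta}. A record is determined by $B$ and $Z_i$, so each $B\cup Z_i$ is a base. By~\eqref{eq:base}, $\cl B\cap Z_i=\emptyset$.

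We claim that also $\cl{Z_i+x_i}\cap B=\emptyset$. Let $y\in B$. The edge $E_i$ is not light, since it contains the arrow $B\to x_i$. If it is central, then $c(E_i)=x_i$. The set $R=(B\cup Z_i)-y$ has $r-2\geq b$ elements, so $x_i\in\cl R$ by~\eqref{eq:arrow}. Hence $\cl{Z_i+x_i}\subseteq\cl R$, and $y\notin\cl R$ by~\eqref{eq:base}. If $E_i$ is triangular, then $D(E_i)=B+x_i$, so $B\subseteq\cl{\{y,x_i\}}$ by~\eqref{eq:arrow}. Thus $y\in\cl{Z_i+x_i}$ would give $\cl{Z_i+x_i}=P$, which is impossible as $|Z_i+x_i|=2=r-2$.

Now take $M_v=B$ for all $v\in V$ and $M_{u_i}=Z_i+x_i$. A position shared by two nodes of $V$ lies in $B$, and the path between them contains a node of $U$. A position shared by two nodes of $U$ lies in some $Z_i$, and the path between them contains a node of $V$. No other positions are shared. So Lemma~\ref{l:embed} gives a copy of $\TT$, a contradiction.
\end{proof}

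\section{Proof of the main Theorem for $b>1$}\label{s:b2}

Here $a,b\geq2$, so by symmetry we may assume $s\leq t$. Count the triples $(E,B,x)$ such that $E\in\HH$, $|B|=b$ and $B\to x$ is an arrow in $E$. Each edge of $\HH$ is central or triangular, and in both cases it lies in at least $\binom{r-1}{b}$ triples. On the other hand, there are at most $|\partial\Hh|$ choices for $E-x$, then $\binom{r-1}{b}$ choices for $B$, and then at most $s-1$ choices for $x$ by Lemma~\ref{l:heads}. Hence $|\HH|\leq(s-1)|\partial\Hh|$, which gives~\eqref{eq:main}. The lower bound is~\eqref{eq:cross}.\qed

\section{Hypergraphs without $\TT(T,r-1,1)$}\label{s:b1}

In this section $(a,b)=(r-1,1)$. We embed $T$ by using central edges at the nodes of an independent set $I$, and light edges on the components of $T-I$. Subsection~\ref{ss:tree} provides the sets $I$ and Subsection~\ref{ss:plans} carries out the embedding. The last two subsections count the edges.

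\subsection{Cutting the tree, and the lower bound}\label{ss:tree}

For an independent set $I$ of nodes, let $\mu(I)+1$ be the largest number of nodes of $V$ in a component of $T-I$. Give each $u\in U$ the {\em weight} $\omega(u)=\deg_T(u)-1$, and give the nodes of $V$ weight $0$. The total weight is $t-1$. Counting edges shows that a subtree $C$ has at most $\omega(C)+1$ nodes in $V$. So $\mu(I)$ is at most the largest weight of a component of $T-I$.

Recall that a tree with nonnegative weights has a {\em centroid}: a node whose removal leaves components of at most half the total weight.

In the rest of this subsection $t>s$, so that
\begin{equation}\label{eq:pi}
t-1\leq r\pi\qquad\text{and}\qquad r(s-1)+\lambda\leq r\pi.
\end{equation}

\begin{claim}\label{c:lambda}
The least value of $\mu(I)$ over independent sets $I$ with $|I|\leq s-1$ is $\lambda$.
\end{claim}

\begin{proof}
If $u\in U$ has degree $\delta$, then $\mu(U-u)=\delta-1$. Suppose that $\delta\geq2$ and $X$ is reducing. Passing to a component that has more nodes in $\Gamma(X)$ than in $X$, we may assume that $X\cup\Gamma(X)$ induces a connected graph. The set $I=X\cup(U\setminus\Gamma(X))$ is independent, has at most $s-1$ nodes, and separates any two nodes of $\Gamma(X)$. Hence $\mu(I)\leq\delta-2$. So the minimum is at most $\lambda$.

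Conversely, let $I$ be independent with $|I|\leq s-1$ and $\mu(I)\leq\delta-2$. Since $t>s$ we have $\mu(I)\geq0$, so $\delta\geq2$. Put $X=I\cap V$ and $W=U\setminus I$. Then $|X|<|W|$ and $\Gamma(X)\subseteq W$. Each $u\in W$ has at most $\mu(I)+1<\delta$ neighbors outside $X$, and so it has a neighbor in $X$. Thus $W=\Gamma(X)$, the set $X$ is reducing, and $\lambda=\delta-2$. The forest induced by $X\cup W$ has fewer than $2|W|$ edges, so some $u\in W$ has only one neighbor in $X$. This gives $\mu(I)\geq\delta-2=\lambda$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:main} for $b=1$ and $t>s$]
Suppose that $\Psi(j,k)$ contains $\TT$. The nodes whose sets meet $S$ form an independent set $I$ with $|I|\leq j$. If two edges of $\Psi(j,k)$ avoid $S$ and share $r-1$ vertices, then their remaining vertices lie in the same class $C_i$. So each component of $T-I$ has at most $k$ nodes in $V$, that is, $\mu(I)<k$.

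Since $\mu(\emptyset)=t-1$, the $r$-graph $\Psi(0,t-1)$ is $\TT$-free. If $\lambda\geq1$, then so is $\Psi(s-1,\lambda)$, by Claim~\ref{c:lambda}. Now apply~\eqref{eq:psi}, together with~\eqref{eq:cross} if $\lambda=0$.
\end{proof}

\begin{claim}\label{c:cut1}
For $0\leq j\leq s-1$ there is an independent set $I$ with $|I|\leq j$ and $\mu(I)\leq r(\pi-j)$.
\end{claim}

\begin{proof}
For $j=s-1$ use Claim~\ref{c:lambda} and~\eqref{eq:pi}. For $j\leq s-2$ let $I$ consist of $j$ heaviest nodes of $U$. If each of them has weight at least $r$, then $\omega(U\setminus I)\leq t-1-rj\leq r(\pi-j)$. Otherwise all $s-j$ nodes of $U\setminus I$ have weight at most $r-1$, and one of them has weight $\delta-1\leq\lambda+1$. Then
\[\omega(U\setminus I)\leq\lambda+1+(r-1)(s-1-j)\leq\lambda+r(s-1-j)\leq r(\pi-j).\qedhere\]
\end{proof}

Removing one more node improves the factor $r$ to $r-1$.

\begin{claim}\label{c:cut2}
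For $1\leq j\leq s-2$ there is an independent set $I$ with $|I|\leq j+1$, $|I\cap V|\leq1$ and $\mu(I)\leq(r-1)(\pi-j)$.
\end{claim}

\begin{proof}
Put $\beta=\pi-j\geq s-1-j$, and let $I_0$ consist of $j+1$ heaviest nodes of $U$. We may assume that some component $C$ of $T-I_0$ has $\omega(C)>(r-1)\beta$, as otherwise $I=I_0$ works. Since $C$ has at most $s-1-j$ nodes in $U$, one of them has weight at least $r$. Hence so does every node of $I_0$.

Let $z$ be a centroid of $C$. Obtain $I$ from $I_0+z$ by discarding the neighbors of $z$. If $z$ has no neighbor in $I_0$, discard one arbitrary node of $I_0$ instead. Then $I$ is independent, $|I|\leq j+1$ and $|I\cap V|\leq1$.

Let $C'$ be a component of $T-I$. It contains at most one node of $I_0$, because $z$ separates its neighbors. Also $C'\cap C$ is connected or empty and avoids $z$, so it has weight at most $\omega(C)/2$. Therefore, using $r\geq3$,
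\[\omega(C')\leq t-1-rj-\frac{\omega(C)}2<r\beta-\frac{r-1}{2}\beta\leq(r-1)\beta.\qedhere\]
\end{proof}

\subsection{Basic procedure}\label{ss:plans}

Here $s$ and $t$ are arbitrary. All edges of $\HH$ are central or light. For an $(r-1)$-set $Y$ let
\begin{align*}
J(Y)&=\{x: Y+x\in\HH\text{ is central and }c(Y+x)=x\},\qquad j(Y)=|J(Y)|,\\
L(Y)&=\{p: Y+p\in\HH\text{ is light}\}.
\end{align*}
Both sets lie in $f(Y)$. Also $\{y\}\to x$ for all $y\in Y$ and $x\in J(Y)$, so $j(Y)\leq s-1$ by Lemma~\ref{l:heads}.

A {\em plan} for $Y$ consists of an independent set $I$ of nodes and the following two items.
\begin{itemize}
\item A map $g:V\setminus I\to L(Y)$ that is injective on each component of $T-I$ and constant on $\Gamma(u)$ for each $u\in I\cap U$. We denote this constant by $g(u)$.
\item Distinct vertices $x_w$ for $w\in I$. For $v\in I\cap V$ we require $x_v\in J(Y)$. For $u\in I\cap U$ we require $x_u\in J(Y-y_u+g(u))$ for some $y_u\in Y$.
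\end{itemize}

\begin{lemma}\label{l:plans}
Only $O(n^{r-2})$ sets $Y$ have a plan.
\end{lemma}

\begin{proof}
For each such $Y$ make one record, consisting of $Y$ and a plan for it, with $I$ as data. Let $G$ be the image of $g$. No $x_w$ lies in $Y\cup G$. This is clear for $w\in V$. For $w\in U$ pick $y\in Y-y_w$, so that $\{y\}\to x_w$. If $x_w\in Y\cup G$, then this arrow lies in a light edge, contrary to Lemma~\ref{l:types}.

Suppose there are more than $Cn^{r-2}$ records, and pass to a homogeneous family. Then $Y$ is a base. For $y\in Y$ and $p\in G$ we have $Y-y+p\to y$, so $Y-y+p$ is also a base, by~\eqref{eq:arrow}. As $|Y|\geq2$, any $y\in Y$ and $p\in G$ lie in a common base. Hence~\eqref{eq:base} gives
\begin{equation}\label{eq:free}
\cl{\{p\}}\cap Y=\emptyset\quad\text{and}\quad\cl{Y-y}\cap(G+y)=\emptyset\qquad(p\in G,\ y\in Y).
\end{equation}
Define
\[
M_v=\begin{cases}\{g(v)\}&\text{if }v\in V\setminus I,\\ \{x_v\}&\text{if }v\in V\cap I,\end{cases}\qquad
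M_u=\begin{cases}Y&\text{if }u\in U\setminus I,\\ Y-y_u+x_u&\text{if }u\in U\cap I.\end{cases}
\]
Condition (i) of Lemma~\ref{l:embed} holds by the definition of a plan. By~\eqref{eq:arrow}, for $v\in V\cap I$ we have $M_v\subseteq\cl{Y-y}$ for every $y\in Y$, and for $u\in U\cap I$ we have $M_u\subseteq\cl{Y-y_u}$. With~\eqref{eq:free} this shows that
\[\cl{M_z}\cap Y=\emptyset\ \text{ for all }z\in V,\qquad \cl{M_z}\cap G=\emptyset\ \text{ for all }z\in I.\]

Two nodes sharing a position in $Y$ belong to $U$, so the path between them meets $V$. Two nodes sharing a position in $G$ lie in different components of $T-I$, so the path between them meets $I$. The positions $x_w$ are not shared. Thus condition (ii) holds as well, and $\Hh$ contains $\TT$, a contradiction.
\end{proof}

For every $Y$ that has a plan, delete from $\HH$ the at most $K$ edges $Y+x$ with $x\in J(Y)\cup L(Y)$. From now on $\HH$, $J$, $j$ and $L$ refer to the remaining family. The conclusion of Lemma~\ref{l:heads} still holds. Deleting edges creates no new plan, and a plan for $Y$ needs $J(Y)\cup L(Y)\neq\emptyset$. So now {\em no set has a plan}.

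Define the {\em level} of $p\in L(Y)$ to be $\max_{y\in Y}j(Y-y+p)$.

\begin{claim}\label{c:rules}
Let $Y$ be an $(r-1)$-set, $j=j(Y)$ and $R\subseteq L(Y)$, and let $I$ be an independent set of nodes. Then $|R|\leq\mu(I)$ in each of the following situations.
\begin{itemize}
\item[\rm(a)] $I\subseteq V$ and $|I|\leq j$.
\item[\rm(b)] $|I|\leq j$, and all members of $R$ have level at least $j$.
\item[\rm(c)] $|I|\leq j+1$, $|I\cap V|\leq j$, all members of $R$ have level at least $j$, and some $p^*\in R$ has level greater than $j$.
\item[\rm(d)] $I\subseteq\Gamma(v)$ for some $v\in V$, and some $p^*\in R$ has level at least $|I|$.
\end{itemize}
\end{claim}

\begin{proof}
We suppose that $|R|>\mu(I)$ and construct a plan for $Y$.

First, there is an admissible map $g$ into $R$, and its value at any one node $v_0\in V\setminus I$ can be prescribed. (If $I=V$, there is nothing to define.) To see this, root $T$ at $v_0$ and treat the components of $T-I$ in order of distance from the root. In each component at most one value is forced, namely at the top node, if that node is $v_0$ or has its parent in $I\cap U$. The component has at most $|R|$ nodes in $V$, so we can extend $g$ injectively on it.

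In (a) and (b), each $x_w$ has at least $j\geq|I|$ candidates, so we choose these vertices greedily. In (c) we may assume $|I|=j+1$, so there is a node $u\in I\cap U$. Prescribe $g=p^*$ at a neighbor of $u$, and choose greedily with $x_u$ last. In (d) prescribe $g(v)=p^*$. Then $g(u)=p^*$ for all $u\in I$, and each $x_u$ has at least $|I|$ candidates.
\end{proof}

\subsection{The case $t\leq s$}

Apply Claim~\ref{c:rules}(a) with $R=L(Y)$ and a set $I\subseteq V$ of size $\min\{j(Y),t\}$. We get $0\leq|L(Y)|\leq t-1-|I|$, and hence $j(Y)+|L(Y)|\leq t-1$. If $\HH$ has $e$ light edges, then summing over $Y\in\partial\Hh$ gives
\begin{equation}\label{eq:tles}
|\HH|+(r-1)e\leq(t-1)|\partial\Hh|.
\end{equation}
Together with~\eqref{eq:cross}, this proves Theorem~\ref{th:main} when $t\leq s$.

\subsection{The case $t>s$}

The {\em faces} of an edge are its $(r-1)$-subsets. Call a face $Y$ {\em crowded} if $|L(Y)|>(r-1)(\pi-j(Y))$. Call a light edge {\em skew} if it has a crowded face $Y^*$ such that $j(Y^*)>j(Y)$ for each of its other faces $Y$. We call $Y^*$ the {\em top} of the edge.

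Every edge of $\HH$ distributes one unit of charge to its faces.
\begin{itemize}
\item A central edge $E$ sends $1$ to $E-c(E)$.
\item A skew edge sends $1/(r-1)$ to each face other than its top.
\item Any other light edge sends $1/r$ to each face.
\end{itemize}
We show that no face receives more than $\pi$. This gives $|\HH|\leq\pi|\partial\Hh|$, and hence~\eqref{eq:main}.

Fix a face $Y$ and let $j=j(Y)$, so $j\leq s-1\leq\pi$. The central edges send exactly $j$ to $Y$. Let $R$ be the set of $p\in L(Y)$ such that $Y+p$ sends a positive charge to $Y$. If $|R|\leq(r-1)(\pi-j)$ we are done, so assume
\begin{equation}\label{eq:R}
|R|>(r-1)(\pi-j).
\end{equation}
Then $Y$ is crowded. Every $p\in R$ has level at least $j$, since otherwise $Y+p$ would be skew with top $Y$ and would send nothing to $Y$.

If no edge $Y+p$ with $p\in R$ is skew, then $Y$ receives $j+|R|/r$. This is at most $\pi$ by Claims~\ref{c:cut1} and~\ref{c:rules}(b).

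So suppose that $Y+p^*$ is skew for some $p^*\in R$. Let $Y^*\neq Y$ be its top and put $\ell=j(Y^*)$. Then $p^*$ has level $\ell$, and $j<\ell\leq s-1$. We derive a contradiction to~\eqref{eq:R}.

\medskip
{\bf Case 1.} $j\geq1$. Claims~\ref{c:cut2} and~\ref{c:rules}(c) give $|R|\leq(r-1)(\pi-j)$, contrary to~\eqref{eq:R}.

\medskip
{\bf Case 2.} $j=0$. Let $z$ be a centroid of $T$. By~\eqref{eq:pi}, each component of $T-z$ has weight at most $r\pi/2\leq(r-1)\pi$. If $z\in U$, then Claim~\ref{c:rules}(d) with $I=\{z\}$ contradicts~\eqref{eq:R}.

Let $z\in V$, and let $\omega_1\geq\dots\geq\omega_d$ be the weights of the components of $T-z$. The $i$th component has exactly $\omega_i$ nodes in $V$, so $\mu(\{z\})=\omega_1-1$. The face $Y^*$ is crowded and $j(Y^*)\geq1$. Hence Claim~\ref{c:rules}(a), applied to $Y^*$, gives
\[\omega_1-1\geq|L(Y^*)|>(r-1)(\pi-\ell)\geq\pi-\ell.\]

Let $I$ consist of the neighbors of $z$ in the first $\min\{\ell,d\}$ components. The component of $T-I$ containing $z$ has weight $\sum_{i>\ell}\omega_i$. If this is positive, then $\omega_2,\dots,\omega_\ell\geq1$, so $\omega_1+\dots+\omega_\ell>\pi$ and
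\[\sum_{i>\ell}\omega_i<t-1-\pi\leq(r-1)\pi.\]
Every other component of $T-I$ lies in a component of $T-z$. Therefore $\mu(I)\leq(r-1)\pi$, and Claim~\ref{c:rules}(d) contradicts~\eqref{eq:R}.

\medskip
Theorem~\ref{th:main} is now proved in all cases.\qed

\section{Stability and exact results: Proofs of Theorems~\ref{th:stab} and~\ref{th:exact}}\label{s:stab}

As in~\cite{FJKMV} and~\cite{FK}, stability comes from Lov\'asz's version of the Kruskal--Katona theorem.

\begin{theorem}[{\cite[Problem 13.31]{L}}]\label{th:KK}
If a $k$-graph $\GG$ has $\binom yk$ edges, where $y\geq k$ is real, then $|\partial_i\GG|\geq\binom yi$ for $1\leq i\leq k$.
\end{theorem}

The geometric mean of $y,y-1,\dots,y-k+1$ is at most that of its first $k-1$ terms. So for $k\geq2$ every $k$-graph satisfies
\begin{equation}\label{eq:KK}
(k!\,|\GG|)^{1/k}\leq\big((k-1)!\,|\partial_{k-1}\GG|\big)^{1/(k-1)}.
\end{equation}

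\begin{proof}[Proof of Theorem~\ref{th:stab}]
Here implicit constants may also depend on $C_0$. Take $\HH$ from Lemma~\ref{l:heads}, or from Subsection~\ref{ss:plans} if $b=1$. In the latter case $s=t$, so by~\eqref{eq:tles} only $O(n^{r-2})$ edges of $\HH$ are light.

For $x\in[n]$ let
\[\GG_x=\{E-x:E\in\HH\text{ is central},\ c(E)=x\},\qquad\rho_x=\frac{(r-2)!\,|\partial_{r-2}\GG_x|}{n^{r-2}}\in[0,1].\]
By~\eqref{eq:KK} and Bernoulli's inequality,
\begin{equation}\label{eq:Gx}
\frac{(r-1)!\,|\GG_x|}{n^{r-1}}\leq\rho_x^{1+1/(r-2)}\leq\rho_x-\frac{\rho_x(1-\rho_x)}{r-2}.
\end{equation}
Let $\DD=\{D(E):E\in\HH\text{ is triangular}\}$ and $\rho_0=6|\DD|/n^2$. Thus $\rho_0=0$ unless $a=b=2$.

Since $b\leq r-2$, Lemma~\ref{l:heads} shows that each $(r-2)$-set belongs to $\partial_{r-2}\GG_x$ for at most $s-1$ vertices $x$. If $a=b=2$, then each member of $\DD$ carries three further arrows, which lie in no central edge. In that case the lemma gives $\sum_x|\partial_2\GG_x|+3|\DD|\leq(s-1)\binom n2$. So in all cases
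\[\Sigma:=\rho_0+\sum_{x\in[n]}\rho_x\leq s-1.\]

Next we bound the number of triangular edges. Write each member of $\DD$ as $B+x$, where $B$ is the last of its three pairs in the order $\prec$. For fixed $x$ let $B_1\prec\dots\prec B_{m_x}$ be the pairs that arise. If $w\in B_1\cup\dots\cup B_i$, then $\{x,w\}\prec B_i$. By Lemma~\ref{l:types}, $w$ is then not the fourth vertex of a triangular edge $E$ with $D(E)=B_i+x$. By Lemma~\ref{l:heads} applied to $\{x,w\}$, each $w$ lies in fewer than $s$ of these pairs, so $|B_1\cup\dots\cup B_i|\geq2i/s$. Hence the number of triangular edges in $\HH$ is at most
\begin{equation}\label{eq:tri}
\sum_x\sum_{i=1}^{m_x}\Big(n-\frac{2i}s\Big)\leq n|\DD|-\frac{|\DD|^2}{sn}=\Big(\rho_0-\frac{\rho_0^2}{6s}\Big)\frac{n^3}{6}.
\end{equation}

Combining~\eqref{eq:Gx} and~\eqref{eq:tri} with the lower bound on $|\Hh|$, we get
\[s-1-O(1/n)\leq\Sigma-\frac{\rho_0^2}{6s}-\frac1{r-2}\sum_{x\in[n]}\rho_x(1-\rho_x).\]
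So the three nonnegative quantities $s-1-\Sigma$, $\rho_0^2$ and $\sum_x\rho_x(1-\rho_x)$ are all $O(1/n)$.

Let $S=\{x\in[n]:\rho_x\geq1/2\}$. Then $\sum_{x\in[n]\setminus S}\rho_x$ and $\sum_{x\in S}(1-\rho_x)$ are $O(1/n)$, and therefore $|S|+\rho_0=s-1+O(1/n)$. As $\rho_0=o(1)$, this forces $|S|=s-1$ for large $n$, and then $\rho_0=O(1/n)$. By~\eqref{eq:Gx} and~\eqref{eq:tri}, all but $O(n^{r-2})$ edges $E\in\Hh$ are central with $c(E)\in S$. The degree bound follows since no vertex has degree above $\binom{n}{r-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
Let $\Hh$ be $\TT$-free with $|\Hh|\geq\binom nr-\binom{n-s+1}r$. Take the $(s-1)$-set $S$ from Theorem~\ref{th:stab}, and let $\GG$ be the family of edges of $\Hh$ avoiding $S$. We show that $\GG$ is empty. Then $\Hh$ consists of all $r$-sets meeting $S$. That family is $\TT$-free if $s-1$ nodes cannot cover the edges of $T$, so the theorem follows.

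Suppose $\GG\neq\emptyset$. Let $\NN$ be the family of $(r-1)$-sets $Y\subseteq[n]\setminus S$ such that $Y+x\notin\Hh$ for some $x\in S$. The lower bound on $|\Hh|$ gives $|\NN|\leq|\GG|=O(n^{r-2})$.

Let $u\in U$ be a leaf with neighbor $v$, and let $B$ be a $b$-subset of an edge $E\in\GG$. Assign $B$ to $v$ and $E\setminus B$ to $u$. Assign $(a-1)$-sets to the other nodes of $U$ and $b$-sets to the other nodes of $V$, choosing them uniformly at random as disjoint subsets of $[n]\setminus(S\cup E)$. Then add a different vertex of $S$ to each of the $s-1$ sets assigned to $U-u$.

The result is never a copy of $\TT$ in $\Hh$. So for some edge of $T-u$, the corresponding $(r-1)$-set outside $S$ belongs to $\NN$. For an edge not incident with $v$ this has probability $O(|\NN|/n^{r-1})=O(1/n)$. Hence it has probability at least $1/(2s)$ for some edge at $v$, which means that $B$ lies in $\Omega(n^{a-1})$ members of $\NN$. Summing over $B\in\partial_b\GG$, we obtain
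\[n^{a-1}|\partial_b\GG|=O(|\NN|)=O(|\GG|).\]

By Lemma~\ref{l:order} every edge contains an arrow. Removing its head gives a map from $\GG$ to $\partial\GG$ that is at most $2^rK$-to-one, so $|\GG|=O(|\partial\GG|)$. Write $|\partial\GG|=\binom y{r-1}$ with $y\geq r-1$. By Theorem~\ref{th:KK},
\[|\partial\GG|\leq y^{a-1}\binom yb\leq y^{a-1}|\partial_b\GG|.\]
Together these bounds give $n^{a-1}=O(y^{a-1})$. But $a\geq2$, and $|\partial\GG|\leq r|\GG|=O(n^{r-2})$ implies $y=o(n)$. This is a contradiction for large $n$.
\end{proof}

\end{document}
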